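\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[numbers]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue,hypertexnames=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\KL}{\mathbb{KL}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}

\title{A Short Proof of Variance Reduction for Independent Metropolis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that the mean of a function $F$ under a density $\pi$ is estimated by an independent Metropolis sampler with proposal density $q$. Liu, Dellaportas and Titsias introduced a control variate estimator for this problem and bounded its asymptotic variance by a multiple of $\KL(q\Vert\pi)^{1/2}$, so that it outperforms i.i.d.\ sampling when the proposal is accurate. We give a short, self-contained proof of their theorem. We split each summand into a martingale difference and a function of the current state, and we bound its variance by the Cauchy--Schwarz inequality and a Hellinger distance. The proof needs no ergodic theory on an augmented state space and no comparison between the two KL divergences. It also yields a stronger bound, which holds at every sample size and removes a logarithmic factor from the original.

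\smallskip
\noindent\textbf{MSC2020 subject classifications:} Primary 65C05, 60J22; secondary 65C40.
\end{abstract}

\section{Introduction}

\subsection{The general problem}

Let $\pi$ and $q$ be probability densities on $\X\subset\Real^d$, and let $F:\X\to\Real$ be a function whose mean $\E_\pi[F]$ is sought. Write $w_x:=\pi(x)/q(x)$, with $0/0:=0$, and $w^\star:=\sup_x w_x$. At the state $X_i$, the independent Metropolis sampler draws $Y_i\sim q$ independently of the past. It sets $X_{i+1}=Y_i$ with probability $\alpha(X_i,Y_i)$ and $X_{i+1}=X_i$ otherwise, where
\[
    \alpha(x,y):=\min\{1,\,w_y/w_x\}\qquad(\alpha(x,y):=1\text{ if }w_x=0).
\]
We denote the transition kernel by $P$ and take $X_1\sim\pi$, so that the chain is stationary. The usual estimator and its asymptotic variance are
\[
    \mu_{n,IM}:=\frac1n\sum_{i=1}^nF(X_i),
    \qquad
    \sigma^2_{IM}:=\lim_{n\to\infty}n\Var(\mu_{n,IM}).
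\]
The corresponding quantity for i.i.d.\ sampling from $\pi$ is $\sigma_F^2:=\Var_\pi(F)$.

Liu, Dellaportas and Titsias \cite{LDT} added control variates to $\mu_{n,IM}$. Their main result, Theorem~2.3 of \cite{LDT}, bounds the asymptotic variance $\sigma^2_{IMCV}$ of the resulting estimator in terms of $\KL(q\Vert\pi):=\int q\log(q/\pi)$, and shows that $\sigma^2_{IMCV}\leq\sigma^2_F\leq\sigma^2_{IM}$ when this divergence is below an explicit threshold. The purpose of this article is to prove that result more simply.

\subsection{Outline of the method}

The proof in \cite{LDT} uses seven lemmas and parts of a proposition. It first analyses the non-reversible chain of pairs $(X_i,Y_i)$, through a minorisation, a residual kernel and a factorisation of the augmented kernel. It then bounds the second moment of $1-\alpha$ by $\KL(q\Vert\pi)+\KL(\pi\Vert q)$. The second divergence is finally removed by a comparison inequality, at the price of a constant $\Lambda(w^\star)$ that grows like $\log w^\star$.

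Two observations make these steps unnecessary. The first is that $Y_i$ is a fresh draw, so any function of $(X_i,Y_i)$ is a martingale difference plus a function of $X_i$. By the triangle inequality, only the reversible chain $\{X_i\}$ has to be studied. A single two-sided estimate for that chain gives both the upper bound we need and the inequality $\sigma^2_F\leq\sigma^2_{IM}$.

The second is that the pairs at which a rejection occurs have density $\{\pi(x)q(y)-\pi(y)q(x)\}_+$. Factorising this as a difference of two squares leads to a Hellinger distance, which is bounded by either KL divergence on its own.

\subsection{Related work}

The estimator and the theorem are due to \cite{LDT}. From that paper we also keep the plan of reducing the problem to the variance of one summand, the use of the symmetry $(x,y)\mapsto(y,x)$, and the level-set representation of $\min\{w_x,w_y\}$ that proves positivity of $P$. Control variates built from the proposed points were studied earlier by Atchad\'e and Perron \cite{AP05}. Delmas and Jourdain \cite{DJ} analysed estimators that reuse proposals by a martingale method based on the Poisson equation.

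Our first lemma is known. It reflects the fact that the spectrum of $P$ on centred functions lies in $[0,1-1/w^\star]$; see \cite{Liu} for finite state spaces and \cite{Gas,AP07} for general ones. We prove it in full, obtaining the spectral gap from the Dirichlet form as in \cite[Section~2.3]{ALPW}.

Our second lemma adapts the classical argument that bounds total variation by Hellinger distance \cite[Section~2.4]{Tsy}. Its weighted form is standard in Bayesian inverse problems \cite[Lemma~6.37]{Stu}, and the passage to the KL divergence by Jensen's inequality is the one in the Bretagnolle--Huber inequality \cite{BH}. Our contribution is to show that these tools, together with the martingale splitting, suffice for the theorem of \cite{LDT} and sharpen it.

\subsection{Outline of the paper}

Section~\ref{sec:main} recalls the estimator, states the results and shows by an example that the bound has the right order. Section~\ref{sec:coupling} treats a related estimator, and Section~\ref{sec:discussion} is a short discussion. Proofs follow the references, in the Supplementary Material. The whole proof of the theorem is in Section~\ref{sec:proofs}, and the two sections after it are complements.

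\section{A variance bound for Independent Metropolis algorithms}\label{sec:main}

\subsection{The estimator based on control variates}

The estimator of \cite{LDT} is $\mu_{n,IMCV}:=n^{-1}\sum_{i=1}^n\varphi(X_i,Y_i)$, where
\begin{align}
    \varphi(x,y)&:=F(x)+\alpha(x,y)\{F(y)-F(x)\}-\{F(y)-\E_q[F]\}\nonumber\\
    &\phantom{:}=\E_q[F]+\{1-\alpha(x,y)\}\{F(x)-F(y)\}.\label{eq:phi}
\end{align}
Each pair $(X_i,Y_i)$ has law $\pi\otimes q$. The estimator is unbiased because $\pi(x)q(y)\alpha(x,y)$ is symmetric in $(x,y)$. Its asymptotic variance is
\[
    \sigma^2_{IMCV}:=\lim_{n\to\infty}n\Var(\mu_{n,IMCV}).
\]

\subsection{Theoretical justifications}

The hypotheses of \cite{LDT} are the following.

\begin{assumption}[A1]
The kernel $P$ is $\psi$-irreducible and aperiodic, and $\pi$ is its only invariant distribution.
\end{assumption}
\begin{assumption}[A2]
$\sup_x|F(x)|/W(x)<\infty$ for some $W\geq1$ with $\E_\pi[W^4]+\E_q[W^4]<\infty$.
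\end{assumption}
\begin{assumption}[A3]
$1<w^\star<\infty$.
\end{assumption}

We shall not use (A1). Assumption (A2) says exactly that
\[
    C_2:=\max\{\E_\pi[F^4],\E_q[F^4]\}
\]
is finite. We leave aside the case $C_2=0$, in which all the variances vanish. The discrepancy between proposal and target will be measured by
\[
    \delta:=1-\Big(\int\sqrt{\pi(x)q(x)}\,dx\Big)^2,
\]
which is the squared Hellinger distance between $\pi\otimes q$ and $q\otimes\pi$.

\begin{theorem}\label{thm:main}
(Proof in Section~\ref{sec:pfthm} of the Supplementary Material)
Under (A2) and (A3), for every $n\geq1$ we have $n\Var(\mu_{n,IM})\geq\sigma^2_F$ and
\begin{equation}\label{eq:main}
    n\Var(\mu_{n,IMCV})
    \;\leq\;8w^\star(2C_2\,\delta)^{1/2}
    \;\leq\;8w^\star\{2C_2\,\KL(q\Vert\pi)\}^{1/2}.
\end{equation}
\end{theorem}

Letting $n\to\infty$ and enlarging the constant gives Theorem~2.3 of \cite{LDT} in its original form.

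\begin{corollary}\label{cor:LDT}
(Proof in Section~\ref{sec:pfcor} of the Supplementary Material)
Let
\[
    \Lambda(w):=\frac{w\log w-w+1}{w-1-\log w}\quad(w>1),
    \qquad
    \kappa:=4\,(1+2w^\star)\,C_2^{1/2}\,\{1+\Lambda(w^\star)\}^{1/2}.
\]
Under (A1)--(A3), $\sigma^2_{IMCV}\leq\kappa\,\KL(q\Vert\pi)^{1/2}$. If moreover $\KL(q\Vert\pi)\leq(\sigma_F^2/\kappa)^2$, then
\[
    \sigma^2_{IMCV}\leq\sigma^2_F\leq\sigma^2_{IM}.
\]
\end{corollary}

Since Theorem~\ref{thm:main} holds for each $n$, no limit theorem enters the proof. For completeness, Section~\ref{sec:limits} checks that the limits defining $\sigma^2_{IM}$ and $\sigma^2_{IMCV}$ exist. It also shows that they are the same for every initial distribution with $\E[F(X_1)^2]<\infty$.

\subsection{An illustration}\label{sec:example}

Fix $M>1$ and $0<p<1$. Let $q$ be uniform on $[0,1]$, let $\pi$ equal $M$ on $A:=[0,p/M]$ and be constant on the rest of $[0,1]$, and let $F$ be the indicator of $A$. Then $w^\star=M$, and the calculation in Section~\ref{sec:calc} gives
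\begin{equation}\label{eq:sharp}
    \lim_{M\to\infty}\,\lim_{p\to0}\;
    \frac{\sigma^2_{IMCV}}{w^\star\{C_2\,\KL(q\Vert\pi)\}^{1/2}}=2 .
\end{equation}
By \eqref{eq:main}, this ratio never exceeds $8\sqrt2$. Hence the linear dependence on $w^\star$ in \eqref{eq:main} is optimal, whereas $\kappa/C_2^{1/2}$ grows like $w^\star(\log w^\star)^{1/2}$.

\section{Connection with a coupling estimator}\label{sec:coupling}

In \cite{LDT}, $\mu_{n,IMCV}$ is compared numerically with an estimator obtained from the coupling construction of Pinto and Neal \cite{PN}. After a shift of the index, the summand of that estimator is
\[
    \E_q[F]+F(X_{i+1})-F(Y_i)=\E_q[F]+\I\{U_i>\alpha(X_i,Y_i)\}\{F(X_i)-F(Y_i)\},
\]
where $U_i$ is the uniform variable used in the acceptance step. The second moment of the last term is precisely the quantity bounded in Lemma~\ref{lem:hell}. The proof of Theorem~\ref{thm:main} therefore applies with the fresh draw $(Y_i,U_i)$ in place of $Y_i$, and the coupling estimator also satisfies \eqref{eq:main}.

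\section{Discussion}\label{sec:discussion}

The proof separates the roles of the two assumptions. Bounded weights serve only to control the dependence along the chain, which costs a factor of at most $2w^\star$. Fourth moments serve only to control a single summand, and that estimate does not involve $w^\star$.

It also shows that $\delta$ is all that needs to be small: by \eqref{eq:main}, the estimator is at least as good as i.i.d.\ sampling whenever $\delta\leq\sigma_F^4/\{128(w^\star)^2C_2\}$. This condition can hold even when $\KL(q\Vert\pi)$ is infinite. As $\delta$ is symmetric in $\pi$ and $q$, the guarantee applies equally to proposals fitted by minimising $\KL(\pi\Vert q)$.

\clearpage
\appendix
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}
{\LARGE Supplementary Material to ``A Short Proof of Variance Reduction for Independent Metropolis''}
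\end{center}

\section{Proofs of the results in the main paper}\label{sec:proofs}

\subsection{Preliminary lemmas}

Put $a(x,y):=\pi(x)q(y)$ and $b(x,y):=\pi(y)q(x)$. Exchanging $x$ and $y$ exchanges $a$ and $b$, and the definition of $\alpha$ reads
\begin{equation}\label{eq:ab}
    a\,\alpha=\min\{a,b\},\qquad a\,(1-\alpha)=(a-b)_+ .
\end{equation}
Each of the two lemmas uses one of these identities. We write $\langle\cdot,\cdot\rangle$ and $\Vert\cdot\Vert$ for the inner product and norm of $L^2(\pi)$, and $\rho:=1-1/w^\star$.

\begin{lemma}\label{lem:chain}
Assume (A3). For every $g\in L^2(\pi)$ and $n\geq1$,
\[
    \Var_\pi(g)\;\leq\;\frac1n\Var\Big(\sum_{i=1}^ng(X_i)\Big)\;\leq\;(2w^\star-1)\Var_\pi(g).
\]
\end{lemma}

\begin{proof}
We may assume $\E_\pi[g]=0$. Since $a\alpha=\min\{a,b\}$ is symmetric, $P$ is a self-adjoint operator on the centred functions in $L^2(\pi)$, and
\begin{equation}\label{eq:dir}
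    \Vert g\Vert^2-\langle g,Pg\rangle=\frac12\iint\min\{a,b\}\,\{g(x)-g(y)\}^2\,dx\,dy .
\end{equation}
As $q\geq\pi/w^\star$, we have $\min\{a,b\}\geq\pi(x)\pi(y)/w^\star$, so \eqref{eq:dir} is at least $\Vert g\Vert^2/w^\star$.

For an upper bound, let $q_t(x):=q(x)\,\I\{w_x>t\}$ for $t>0$. Then $\int q_t(x)\,dx\leq1$, so
\[
    \frac12\iint q_t(x)q_t(y)\{g(x)-g(y)\}^2\,dx\,dy
    =\Big(\int q_t\Big)\Big(\int g^2q_t\Big)-\Big(\int g\,q_t\Big)^2
    \leq\int g^2q_t .
\]
Integrate over $t$. Because $\int_0^\infty q_t(x)q_t(y)\,dt=\min\{a,b\}$ and $\int_0^\infty q_t(x)\,dt=\pi(x)$, this shows that \eqref{eq:dir} is at most $\Vert g\Vert^2$.

Thus $0\leq\langle g,Pg\rangle\leq\rho\Vert g\Vert^2$ for all centred $g$. On these functions the self-adjoint operator $P$ therefore has spectrum in $[0,\rho]$, whence
\begin{equation}\label{eq:powers}
    \langle g,P^kg\rangle\geq0,\qquad\Vert P^kg\Vert\leq\rho^k\Vert g\Vert\qquad(k\geq0).
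\end{equation}
Both claims follow from $\Var(\sum_ig(X_i))=\sum_{i,j}\langle g,P^{|i-j|}g\rangle$ and $1+2\sum_{k\geq1}\rho^k=2w^\star-1$.
\end{proof}

\begin{lemma}\label{lem:hell}
Assume (A2) and let $\Delta(x,y):=F(x)-F(y)$. Then
\[
    \E_{\pi\otimes q}\big[(1-\alpha)\Delta^2\big]\leq4(2C_2\,\delta)^{1/2}
    \qquad\text{and}\qquad
    \delta\leq\KL(q\Vert\pi).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:ab}, the symmetry of $\Delta^2$ and the Cauchy--Schwarz inequality,
\[
    \E_{\pi\otimes q}\big[(1-\alpha)\Delta^2\big]
    =\frac12\iint|a-b|\,\Delta^2
    \leq\frac12\Big\{\iint(\sqrt a-\sqrt b)^2\Big\}^{1/2}
    \Big\{\iint(\sqrt a+\sqrt b)^2\Delta^4\Big\}^{1/2}.
\]
The first integral in braces equals $2\delta$. The second is at most $2\iint(a+b)\Delta^4=4\,\E_{\pi\otimes q}[\Delta^4]\leq64\,C_2$, since $\Delta^4\leq8\{F(x)^4+F(y)^4\}$. This proves the first claim. For the second, $1-z\leq-\log z$ and Jensen's inequality give
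\[
    \delta=1-\big(\E_q[\sqrt w]\big)^2\leq-2\log\E_q[\sqrt w]\leq-\E_q[\log w]=\KL(q\Vert\pi).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:pfthm}

\begin{proof}
The inequality $n\Var(\mu_{n,IM})\geq\sigma_F^2$ is the lower bound of Lemma~\ref{lem:chain} for $g=F$.

For \eqref{eq:main}, let $h(x):=\int\varphi(x,y)q(y)\,dy$ and write
\[
    \varphi(X_i,Y_i)=D_i+h(X_i),\qquad v_1:=\E[D_1^2],\qquad v_2:=\Var_\pi(h).
\]
Since $Y_i$ is a fresh draw from $q$, we have $\E[D_i\mid X_1,Y_1,\ldots,X_{i-1},Y_{i-1},X_i]=0$. Hence the $D_i$ are uncorrelated, so that $\Var(\sum_iD_i)=nv_1$, and also $v_1+v_2=\Var_{\pi\otimes q}(\varphi)$. The triangle inequality for standard deviations, the upper bound of Lemma~\ref{lem:chain} for $g=h$, and the Cauchy--Schwarz inequality in $\Real^2$ give
\[
    n\Var(\mu_{n,IMCV})
    \leq\Big\{\sqrt{v_1}+\sqrt{(2w^\star-1)v_2}\Big\}^2
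    \leq2w^\star(v_1+v_2)=2w^\star\,\Var_{\pi\otimes q}(\varphi).
\]
By \eqref{eq:phi} and $(1-\alpha)^2\leq1-\alpha$, we have $\Var_{\pi\otimes q}(\varphi)\leq\E_{\pi\otimes q}[(1-\alpha)\Delta^2]$. Lemma~\ref{lem:hell} now yields \eqref{eq:main}.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:LDT}}\label{sec:pfcor}

\begin{proof}
For $w>1$, convexity of $1/t$ gives $\log w=\int_1^wdt/t\geq2(w-1)/(w+1)$, which rearranges to $\Lambda(w)\geq1$. Hence $8w^\star(2C_2)^{1/2}\leq\kappa$. Letting $n\to\infty$ in Theorem~\ref{thm:main} gives $\sigma^2_F\leq\sigma^2_{IM}$ and $\sigma^2_{IMCV}\leq\kappa\,\KL(q\Vert\pi)^{1/2}$. The last quantity is at most $\sigma_F^2$ under the stated threshold.
\end{proof}

\section{Further remarks on the asymptotic variances}\label{sec:limits}

Assume (A2) and (A3). Let $f(x,y)$ be either $\varphi(x,y)$ or $F(x)$, and put $\bar f(x):=\int f(x,y)q(y)\,dy-\E_{\pi\otimes q}[f]$.

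\emph{Existence of the limits.} Given $(X_1,Y_1,X_2)$, the sampler restarts from $X_2$. For $k\geq1$, the lag-$k$ autocovariance of $f(X_i,Y_i)$ is therefore
\begin{equation}\label{eq:gamma}
    \gamma_k=\Cov\big(f(X_1,Y_1),\,P^{k-1}\bar f(X_2)\big).
\end{equation}
This is $O(\rho^k)$ by \eqref{eq:powers}, so $n^{-1}\Var(\sum_{i=1}^nf(X_i,Y_i))$ converges to $\gamma_0+2\sum_{k\geq1}\gamma_k$, where $\gamma_0:=\Var_{\pi\otimes q}(f)$.

\emph{Other initial distributions.} We use a version of the standard coupling for this sampler; see, for example, \cite{Wang}. Drive the stationary chain $\{X_i\}$ and a chain $\{X_i'\}$ with $\E[F(X_1')^2]<\infty$ by the same proposals $Y_i$ and uniform variables $U_i$. A chain at $x$ accepts when $U_iw_x\leq w_{Y_i}$. The events $R_j:=\{U_jw^\star\leq w_{Y_j}\}$ are independent and have probability $1/w^\star$. On $R_j$ both chains move to $Y_j$, and they coincide from then on. Consequently,
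\[
    |f(X_i,Y_i)-f(X_i',Y_i)|
    \leq\Big\{|F(X_1)|+|F(X_1')|+2\sum_{j=1}^i|F(Y_j)|\Big\}\prod_{j<i}\I(R_j^c).
\]
Each of the $i+2$ terms in braces is independent of the product once at most one factor is deleted. The right-hand side thus has $L^2$ norm $O(i\rho^{i/2})$, which is summable in $i$. The partial sums along the two chains differ by $O(1)$ in $L^2$, so their asymptotic variances agree.

\section{Analytical calculations for Section~\ref{sec:example}}\label{sec:calc}

Put $r:=p/M$. Outside $A$ the target density equals $u:=(1-p)/(1-r)<1$, so $w^\star=M$ and $C_2=p$. A rejection can occur only when $x\in A$ and $y\notin A$, and it then has probability $\beta:=1-u/M$. Since $\beta(1-r)=\rho$,
\[
    \varphi(x,y)=r+\beta\,\I\{x\in A,\ y\notin A\},
    \qquad
    \bar\varphi=P(F-p)=\rho\,(F-p).
\]
It follows that $\gamma_0=\rho p(\beta-\rho p)$ and, by \eqref{eq:gamma}, that
\[
    \gamma_k=\rho^k\,\Cov\big(\varphi(X_1,Y_1),F(X_2)\big)=\rho^{k+1}p(\beta-p)\qquad(k\geq1).
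\]
Therefore
\[
    \sigma^2_{IMCV}=\rho p\{\beta-\rho p+2(M-1)(\beta-p)\},
    \qquad
    \KL(q\Vert\pi)=-r\log M-(1-r)\log u .
\]
As $p\to0$ we have $\beta\to\rho$, $\sigma^2_{IMCV}/p\to(2M-1)\rho^2$ and $\KL(q\Vert\pi)/p\to\rho-M^{-1}\log M>0$. The inner limit in \eqref{eq:sharp} is thus $(2-1/M)\rho^2/(\rho-M^{-1}\log M)^{1/2}$, which tends to $2$ as $M\to\infty$.

\end{document}
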